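# A short proof of the Quittner–Souplet threshold theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $u_t-\Delta u=f(u)$ with $f$ convex, Quittner and Souplet proved that subthreshold solutions are bounded and that global unbounded solutions are thresholds, with suitably modified notions in $\mathbb R^n$. We prove their theorems in full by a shorter argument. Their a priori estimate follows from a single bounded supersolution, which gives an explicit constant independent of the domain and the dimension. Their zero-number arguments are replaced by the invariance of a cone. The same tools give their results on critical nonlinearities under weaker hypotheses.

## 1. Statements and previous work

Let $\Omega$ be a smooth bounded domain in $\mathbb R^n$, or $\Omega=\mathbb R^n$. We consider
$$
u_t-\Delta u=f(u)\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0 .
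$$
A *datum* is a nonnegative bounded continuous function on $\overline\Omega$. The maximal classical solutions with data $u_0,v_0,\dots$ are denoted by $u,v,\dots$, and $T(u_0)$ is the maximal existence time. A solution is *global* if $T=\infty$, and otherwise it *blows up*. It is *bounded* if it is global and $\sup_t\|u(t)\|_\infty<\infty$. Except in Proposition 4 we assume
$$
f\in C^1([0,\infty))\cap C^2((0,\infty)),\quad f\ge0,\quad f(0)=0,\quad f\text{ convex},\quad \int^\infty\frac{ds}{f(s)}<\infty .
$$
In particular, $f$ and $f(s)/s$ are nondecreasing.

Following [QS], a solution $u$ is

- an *$\varepsilon$-threshold* if, for every $\varepsilon>0$, $v$ blows up when $v_0\ge(1+\varepsilon)u_0$ and is global when $(1+\varepsilon)v_0\le u_0$;
- an *$\varepsilon f$-threshold* if, for every $\varepsilon>0$, $v$ blows up when $v_0\ge u_0+\varepsilon f(u_0)$ and is global when $v_0+\varepsilon f(v_0)\le u_0$;
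- a *threshold* if, for $v_0\not\equiv u_0$, $v$ blows up when $v_0\ge u_0$ and is global when $v_0\le u_0$.

Given an $\varepsilon$-threshold $u$, a solution $v$ is a *subthreshold* if $v_0\le u_0$ and $v_0\not\equiv u_0$. It is an *$\varepsilon f$-subthreshold* if $v_0+\varepsilon f(v_0)\le u_0$ for some $\varepsilon>0$.

The main results of [QS] are its Theorems 1 and 2, which read as follows.

**Theorem A.** *Let $\Omega$ be bounded.*

*(i) Every subthreshold $v$ is bounded. If $f$ is strictly convex, then $\|v(t)\|_\infty\to0$ as $t\to\infty$.*

*(ii) Every global unbounded solution is a threshold.*

**Theorem B.** *Let $\Omega=\mathbb R^n$.*

*(i) If $u$ is an $\varepsilon$-threshold, then every $\varepsilon f$-subthreshold is bounded.*

*(ii) Every global unbounded solution is an $\varepsilon f$-threshold.*

*(iii) Let $u$ be an $\varepsilon f$-threshold such that $u_0$ is radial and radially nonincreasing, and $f(u_0)\in L^1(\mathbb R^n)$. Then $u$ is a threshold, and each of its subthresholds is bounded.*

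To treat all cases at once, call a datum $u_0$ *admissible* if $T(\lambda u_0)=\infty$ for all $\lambda\in(0,1)$. The data of global solutions and of $\varepsilon$-thresholds are admissible. So are the data of $\varepsilon f$-thresholds, because $f(s)\le Ls$ on bounded intervals. Both theorems rest on the following estimate.

**Theorem C.** *Let $u_0$ be admissible, and suppose that $v_0+\varepsilon f(v_0)\le u_0$ and $v_0\le M$ for some $\varepsilon,M>0$. Define $\tau$ and $B$ by*
$$
\tau=\frac{\varepsilon}{1+\varepsilon f'(M+\varepsilon f(M))},\qquad \int_B^\infty\frac{ds}{f(s)}=\tau .
$$
*Then $v$ is global and $v\le B$.*

The number $B$ exists because $1/f$ is integrable at infinity but not near the largest zero of $f$.

### Previous work

The only proof of Theorems A and B that I know is the one in [QS]. It derives the estimate of Theorem C, for global $u$ and with an unspecified constant $C(\varepsilon,M,\Omega,f)$, in three stages [QS, Theorem 3]:

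1. The subsolution $v+\eta f(v)$ is iterated along $k>(n+1)/2$ intermediate solutions, giving $f(v)^k/v^{k-1}\le C(1+u)$.
2. Kaplan's method bounds $u$ in a weighted or uniformly local $L^1$ space.
3. A bootstrap with $L^p$–$L^q$ smoothing estimates in those spaces gives the $L^\infty$ bound.

The decay in A(i) is then obtained from $\omega$-limit sets and the nonexistence of ordered positive steady states. Part B(iii) uses the zero number and adapts the proof of Quittner's characterization of strong thresholds [Q, Theorem 2 and Proposition 2].

### What is new

- The three stages above are replaced by one application of the comparison principle (§3). The resulting bound is explicit and independent of $\Omega$ and $n$.
- The decay in A(i) comes directly from Green's identity and the energy identity (§4).
- Part B(iii) is proved without the zero number and without [Q] (§5).
- As a by-product, §6 recovers and extends the remaining results of [QS], namely Theorem 4 and Corollary 1(iii). It needs no blow-up analysis or classification of steady states.

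The two main tools are not new. Composing a solution with a bounded concave function built from $\int ds/f$ is an idea of Brezis, Cazenave, Martel and Ramiandrisoa [BCMR], developed by Martel [M] for complete blow-up. Torebek [T, Lemma 3.1] recently used it, in the form of the backward ODE flow, to compare existence times for $f(s)=s^{1+2/n}$ and data $v_0\le\lambda u_0$ in bounded domains. The observation here is that the gap $\varepsilon f(v_0)$ of [QS] is just what this flow needs. Comparing solutions through their masses in balls is classical in symmetrization theory [B, ALT]. We prove everything we need about both tools.

## 2. Standard facts

We use local well-posedness in $L^\infty$, Duhamel's formula, and the fact that $T(u_0)<\infty$ forces $\|u(t)\|_\infty\to\infty$. We also use the maximum and comparison principles for functions bounded on compact time intervals. See [QSb] for these and for the facts below. We write $e^{t\Delta}$ for the heat semigroup, with Dirichlet conditions if $\Omega$ is bounded.

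Suppose $a_0\le b_0$ and $b\le K$ on $[0,t]$, and put $L=f'(K)$. Then $0\le f(b)-f(a)\le L(b-a)$, so
$$
e^{t\Delta}(b_0-a_0)\ \le\ b(t)-a(t)\ \le\ e^{Lt}e^{t\Delta}(b_0-a_0). \tag{1}
$$

**(F1)** Let $\Omega$ be bounded and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. For a datum $h\not\equiv0$ and $t>0$, there are $c,C>0$ with $c\delta\le e^{t\Delta}h\le C\delta$. This is Hopf's lemma together with boundary regularity.

**(F2)** Let $\Omega$ be bounded and let $u$ be a bounded solution. Then $u$ is uniformly continuous on $\overline\Omega\times[1,\infty)$, by parabolic regularity. Also $u_t\in L^2(\Omega\times(1,\infty))$, because the energy $\int_\Omega\big(\frac12|\nabla u|^2-\int_0^uf\big)$ is bounded below and has derivative $-\int_\Omega u_t^2$.

**(F3)** In $\mathbb R^n$, let $\mathcal R$ be the set of bounded, nonnegative, radial, radially nonincreasing functions. Both $e^{t\Delta}$ and the nonlinear flow preserve $\mathcal R$.

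## 3. The a priori bound

**Lemma 1.** *With $\tau$ and $B$ as in Theorem C, there is an increasing concave function $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ such that $\Phi(0)=0$ and*
$$
\Phi'(s)f(s)=f(\Phi(s)),\qquad s-\tau f(s)\le\Phi(s)\le B\qquad(s\ge0).
$$

*Proof.* Let $y(\sigma,s)$ solve $y_\sigma=-f(y)$, $y(0,s)=s$, and put $\Phi(s)=y(\tau,s)$. We have $y(\sigma,0)=0$, and $0<y\le s$ for $s>0$. So $\Phi$ has the stated regularity, and $\Phi(s)\ge s-\tau f(s)$. The variational equation gives
$$
y_s(\sigma,s)=\exp\Big(-\int_0^\sigma f'(y(\rho,s))\,d\rho\Big).
$$
Thus $y$ increases with $s$. Since $f'$ is nondecreasing, $y_s$ is nonincreasing in $s$, so $\Phi$ is concave.

The functions $y_sf(s)$ and $f(y)$ both solve $z_\sigma=-f'(y)z$ with $z(0)=f(s)$. Hence they coincide, which is the stated identity. Finally, $\Phi(s)>B$ would give $\tau=\int_{\Phi(s)}^s dr/f(r)<\int_B^\infty dr/f(r)=\tau$. ∎

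**Proof of Theorem C.** We may assume $u_0\not\equiv0$, so that $u>0$ in $\Omega$ for $t>0$. Suppose first that $u$ is global. Then $\Phi(u)$ is a supersolution:
$$
(\partial_t-\Delta)\Phi(u)=\Phi'(u)f(u)-\Phi''(u)|\nabla u|^2\ge f(\Phi(u)).
$$
Put $r=v_0+\varepsilon f(v_0)$. By convexity, $f(r)\le f(v_0)+f'(r)\,\varepsilon f(v_0)\le\frac\varepsilon\tau f(v_0)$. Hence
$$
\Phi(u_0)\ge\Phi(r)\ge r-\tau f(r)\ge v_0 .
$$
By comparison, $v\le\Phi(u)\le B$.

If $u_0$ is only admissible, apply this to $\lambda u_0$ and $\lambda v_0$ with $\lambda<1$. This is allowed because $f(\lambda v_0)\le\lambda f(v_0)$. Letting $\lambda\uparrow1$ and using (1), we get $v\le B$ on $[0,T(v_0))$. In particular $v$ is global. ∎

Since $f(v_0)\le Lv_0$ for some $L$, Theorem C also shows:
$$
\text{if $u_0$ is admissible and $\lambda v_0\le u_0$ for some $\lambda>1$, then $v$ is bounded.} \tag{2}
$$

**Proof of Theorem B(i) and (ii).** Part (i) is contained in Theorem C. For (ii), let $u$ be global and unbounded. All smaller data give global solutions, by comparison. If some $w$ with $w_0\ge u_0+\varepsilon f(u_0)$ were global, then $u$ would be bounded by Theorem C. ∎

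## 4. Bounded domains: proof of Theorem A

We prove the conclusions of (i) whenever $u_0$ is admissible, $v_0\le u_0$ and $v_0\not\equiv u_0$. This also gives (ii): a global solution starting above a different solution forces the latter to be bounded.

*Boundedness.* Fix $t_0\in(0,T(u_0))$. For $\mu<1$, let $u^\mu$ be the global solution with datum $\mu u_0$. By (1),
$$
u(t_0)-u^\mu(t_0)\le(1-\mu)e^{Lt_0}e^{t_0\Delta}u_0\le(1-\mu)e^{Lt_0}u(t_0).
$$
Letting $\mu\uparrow1$ shows that $u(t_0)$ is admissible.

By (1) and (F1), $u(t_0)-v(t_0)\ge c\delta$ and $v(t_0)\le C\delta$. After shifting time by $t_0$, we may therefore assume that $\lambda^2v_0\le u_0$ for some $\lambda>1$. By (2), both $v$ and the solution $w$ with datum $\lambda v_0$ are bounded.

*Decay.* Let $f$ be strictly convex. Then $H(s)=s\,[f(\lambda s)-\lambda f(s)]$ is continuous, and positive for $s>0$. Since $\lambda v$ is a subsolution, $w\ge\lambda v$. As $f(s)/s$ is nondecreasing,
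$$
vf(w)-wf(v)\ge\frac w\lambda\,[f(\lambda v)-\lambda f(v)]\ge H(v).
$$
Green's identity gives
$$
\int_\Omega H(v)\le\int_\Omega\big(vf(w)-wf(v)\big)=\int_\Omega(vw_t-wv_t)\le C\big(\|w_t\|_2+\|v_t\|_2\big).
$$
By (F2), the function $t\mapsto\int_\Omega H(v(t))$ is therefore in $L^2(1,\infty)$.

Suppose $v(x_k,t_k)\ge2\alpha>0$ with $t_k\to\infty$. Uniform continuity and the boundary condition give $v\ge\alpha$ on cylinders $B_\rho(x_k)\times[t_k,t_k+\rho]$, with $B_\rho(x_k)\subset\Omega$ and $\rho>0$ fixed. This contradicts the square integrability. Hence $\|v(t)\|_\infty\to0$. ∎

## 5. Radial data: proof of Theorem B(iii)

Let $\Omega=\mathbb R^n$ and set
$$
\mathcal K=\Big\{h\in L^\infty(\mathbb R^n):\ \int_{|x|<r}h\ge0\ \text{ for all }r>0\Big\}.
$$
This is a closed convex cone that contains all bounded nonnegative functions.

By the layer-cake formula, $h\in\mathcal K$ if and only if $\int h\psi\ge0$ for all $\psi\in\mathcal R\cap L^1$. The operator $e^{t\Delta}$ is symmetric and preserves $\mathcal R\cap L^1$, and the same is true of multiplication by an element of $\mathcal R$. Therefore both operations preserve $\mathcal K$.

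**Lemma 2.** *Let $a_0,b_0$ be data with $a_0\in\mathcal R$ and $b_0-a_0\in\mathcal K$. If $b$ is global, then $a$ is global and $\|a(t)\|_\infty\le\|b(t)\|_\infty$ for all $t$.*

*Proof.* Work on a compact interval $[0,T']$ with $T'<T(a_0)$. Put $h=b-a$ and $V=f'(a)$. By (F3) and convexity, $V(t)\in\mathcal R$, and $f(b)-f(a)=Vh+P$ with $P\ge0$ bounded. Thus $h$ solves the linear Volterra equation
$$
h(t)=e^{t\Delta}(b_0-a_0)+\int_0^te^{(t-s)\Delta}\big(V(s)h(s)+P(s)\big)\,ds .
$$
Its Picard iterates, started from $0$, take values in $\mathcal K$ and converge uniformly to $h$. So $h(t)\in\mathcal K$. Averaging over small balls gives $h(0,t)\ge0$, that is,
$$
\|a(t)\|_\infty=a(0,t)\le b(0,t).
$$
In particular $a$ cannot blow up. ∎

The following observation plays the role of Hopf's lemma. Let $h\ge0$ be bounded and continuous with $h(0)>0$, and let $g\in L^1\cap L^\infty$. Then
$$
h-\varepsilon g\in\mathcal K\quad\text{for all small }\varepsilon>0. \tag{3}
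$$
Indeed, $\int_{|x|<r}h\ge c\min(r^n,1)$, while $\int_{|x|<r}g\le C\min(r^n,1)$.

**Lemma 3.** *Let $u_0\in\mathcal R$ be a nonconstant datum, and let $0\le g\in L^1\cap L^\infty$.*

*(a) Suppose $w_0\ge u_0$, $w_0\not\equiv u_0$, and $w$ is global. Then, for small $\varepsilon>0$, every datum $z_0\in\mathcal R$ with $u_0\le z_0\le u_0+\varepsilon g$ gives a global solution.*

*(b) Suppose $v_0\le u_0$ and $v_0\not\equiv u_0$. Then there are $\varepsilon\in(0,1)$ and $t_0>0$ with the following property. If $z$ is global and $u_0-\varepsilon g\le z_0\le u_0$, then $v$ is global and $\|v(t)\|_\infty\le\|z(t)\|_\infty$ for $t\ge t_0$.*

*Proof.* Choose $t_0\in(0,T(u_0+\|g\|_\infty))$ so small that $u(t_0)$ is nonconstant. For $\varepsilon\le1$ and $z_0$ as in (a) or (b), inequality (1) gives
$$
|z(t_0)-u(t_0)|\le\varepsilon\hat g,\qquad \hat g=e^{Lt_0}e^{t_0\Delta}g\in L^1\cap L^\infty,
$$
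with $L$ independent of $\varepsilon$ and $z_0$.

(a) By (1), $h=w(t_0)-u(t_0)$ is positive. We have $w(t_0)-z(t_0)\ge h-\varepsilon\hat g$, so $w(t_0)-z(t_0)\in\mathcal K$ for small $\varepsilon$, by (3). Since $z(t_0)\in\mathcal R$, Lemma 2 shows that $z$ is global.

(b) By (1), $v(t_0)<u(t_0)$ everywhere. It follows that $m=\sup v(t_0)<u(0,t_0)$. Indeed, outside a large ball this holds because $u(t_0)\in\mathcal R$ is nonconstant, and on the closed ball it holds by compactness.

Put $a_0=\min(u(t_0),m)\in\mathcal R$ and $h=u(t_0)-a_0$. Then $h\ge0$, $h(0)>0$, and $z(t_0)-a_0\ge h-\varepsilon\hat g$. By (3), $z(t_0)-a_0\in\mathcal K$ for small $\varepsilon$. Since $v(t_0)\le a_0$, comparison and Lemma 2 show that $v$ is global and
$$
\|v(t_0+t)\|_\infty\le\|a(t)\|_\infty\le\|z(t_0+t)\|_\infty\qquad(t\ge0).\qquad ∎
$$

**Proof of Theorem B(iii).** Put $g=f(u_0)$. Then $g\not\equiv0$, since otherwise the definition of an $\varepsilon f$-threshold would make $u$ both global and nonglobal. As $g\in L^1$, the datum $u_0$ is nonconstant.

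For every $\varepsilon>0$, the solution with datum $u_0+\varepsilon g\in\mathcal R$ blows up. By Lemma 3(a), so does every $w$ with $w_0\ge u_0$ and $w_0\not\equiv u_0$.

Next, for $\varepsilon>0$, define the datum $z_0$ by $z_0+\varepsilon f(z_0)=u_0$. Then $u_0-\varepsilon g\le z_0\le u_0$, and $z$ is bounded by Theorem C. By Lemma 3(b), every $v$ with $v_0\le u_0$ and $v_0\not\equiv u_0$ is global and bounded. ∎

This completes the proofs of Theorems A and B. Sections 3–5 also contain [QS, Theorem 3 and Corollary 1(i), (ii)].

## 6. The remaining results of [QS]

This section is not needed for Theorems A and B.

Theorem 4 of [QS] concerns possibly nonconvex $f$ that are regularly varying with the Sobolev index $p_S=\frac{n+2}{n-2}$ and have $f(s)/s$ nondecreasing. It assumes two further growth conditions and data of finite energy. It states that a global unbounded solution $u$ is an $\varepsilon$-threshold, that the solutions with data $\lambda u_0$, $\lambda<1$, are bounded, and that they tend to zero if $f(s)=s^{p_S}$.

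Propositions 4 and 5(i) contain this theorem. They allow every $p>1$ and need neither the further growth conditions nor finite energy.

**Proposition 4.** *Let $0\le f\in C^1([0,\infty))$ with $f(s)/s$ nondecreasing. Suppose that, for some $p>1$, $f(\theta s)/f(s)\to\theta^p$ as $s\to\infty$, locally uniformly in $\theta>0$. If $u$ is global and $v_0\le\lambda u_0$ with $0<\lambda<1$, then $v$ is bounded. Consequently, every global unbounded solution is an $\varepsilon$-threshold.*

*Proof.* Fix $q\in(1,p)$. There is $s_0>0$ such that $f(\theta s)\le\theta^qf(s)$ for $\theta\in[\lambda^2,\lambda]$ and $s\ge s_0$. Every $\theta\in(0,\lambda]$ is a product of numbers in $[\lambda^2,\lambda]$, so
$$
f(\theta s)\le\theta^qf(s)\quad\text{whenever }0<\theta\le\lambda\text{ and }\theta s\ge s_0. \tag{4}
$$
Let $M=\max(\|u_0\|_\infty,s_0/\lambda)$ and
$$
\Psi(s)=s\,(1+cs^{q-1})^{-1/(q-1)},
$$
where $c>0$ is chosen so that $\Psi(M)=\lambda M$. Then $\Psi'=(\Psi/s)^q$, and $\Psi$ is increasing, concave and bounded. For $s\ge M$, inequality (4) applies with $\theta=\Psi(s)/s$ and gives $f(\Psi(s))\le\Psi'(s)f(s)$. So $\Psi(u)$ is a supersolution in $\{u>M\}$.

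Since $\lambda u$ is a supersolution, $v\le\lambda u$. Hence $v\le\Psi(u)$ on $\{u\le M\}$, a set that contains the parabolic boundary. On each bounded time interval, $z=v-\Psi(u)$ therefore satisfies $z_t-\Delta z\le Lz$ wherever $z>0$, for some constant $L$. The maximum principle gives $v\le\Psi(u)\le c^{-1/(q-1)}$.

The last assertion follows as in the proof of B(ii). ∎

**Proposition 5.** *Let $f(s)=s^p$ with $p>1$, and let $u$ be global.*

*(i) If $v_0\le\lambda u_0$ with $0<\lambda<1$, then*
$$
\|v(t)\|_\infty\le\big[(p-1)(\lambda^{1-p}-1)\,t\big]^{-1/(p-1)}\qquad(t>0).
$$

*(ii) Let $\Omega=\mathbb R^n$ and $u_0\in\mathcal R$. Suppose that $r^\beta u_0(r)$ is nonincreasing for $r\ge R$, for some $\beta>2/(p-1)$ and $R>0$. If $v_0\le u_0$ and $v_0\not\equiv u_0$, then $\|v(t)\|_\infty=O(t^{-1/(p-1)})$.*

For data below a multiple of a regular or singular steady state, decay results like (i) go back to Wang [W] and to Gui, Ni and Wang [GNW]. As I recall, [W] has the same constant in that case.

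*Proof.* (i) Put $\kappa=\lambda^{1-p}>1$ and
$$
\Psi(s,t)=s\,\big(\kappa+(p-1)(\kappa-1)\,t\,s^{p-1}\big)^{-1/(p-1)} .
$$
Then $\Psi(s,0)=\lambda s$, $\Psi_t=-(\kappa-1)\Psi^p$ and $\Psi_s=\kappa(\Psi/s)^p$. In particular $\Psi$ is concave in $s$, so
$$
(\partial_t-\Delta)\big[\Psi(u,t)\big]\ge\Psi_t+\Psi_s\,u^p=\Psi^p .
$$
By comparison, $v\le\Psi(u,t)\le[(p-1)(\kappa-1)t]^{-1/(p-1)}$.

(ii) The datum $u_0$ is nonzero and tends to zero at infinity, so it is nonconstant. For $\mu\in(\frac12,1)$, put
$$
z_0(x)=\min\big(u_0(x),\,\mu^\beta u_0(\mu x)\big).
$$
By scaling, the datum $\mu^{2/(p-1)}u_0(\mu x)$ gives a global solution. Since $\beta>2/(p-1)$, part (i) shows that $z$ is global and $\|z(t)\|_\infty=O(t^{-1/(p-1)})$.

The two monotonicity assumptions give $z_0\ge\mu^\beta u_0$ everywhere and $z_0=u_0$ for $|x|\ge2R$. Hence
$$
0\le u_0-z_0\le(1-\mu^\beta)\,g,\qquad g=u_0\mathbf 1_{\{|x|<2R\}} .
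$$
Apply Lemma 3(b) with $\mu$ close to $1$. ∎

Corollary 1(iii) of [QS] asserts decay, without a rate, when $p=p_S$ and $u$ is global and unbounded. It assumes that $u_0\in\mathcal R$ is piecewise $C^1$ and either has compact support or satisfies
$$
r^\gamma u_0\to C_0>0,\qquad r^{\gamma+1}u_0'\to-\gamma C_0\qquad(r\to\infty)
$$
with $\gamma>n-2$. In both cases Proposition 5(ii) applies with $\beta=n-2>2/(p_S-1)$.
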